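# Inverse scattering and global well-posedness for the Fokas–Lenells equation with general nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an inverse scattering transformation for the Fokas–Lenells (FL) equation when the solution approaches two possibly different plane waves, or periodic waves, as $x\to\pm\infty$. Each wave carries a real number $m_\pm$, equal to $1+\kappa|q|^2$ for a plane wave of amplitude $|q|$ and wave number $\kappa$. If $m_+m_->0$, every $H^1$ perturbation of the background gives a unique global solution. This solution is recovered from a Riemann–Hilbert (RH) problem that has no residue conditions and is always uniquely solvable. No smallness, weighted decay or spectral assumption is made. If $m_+m_-<0$, local existence fails for a dense set of data. For the zero background we obtain global well-posedness in $H^1(\mathbb R)$.

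## 1 Introduction

The nonlinear Schrödinger equation $iu_t+u_{xx}\pm2|u|^2u=0$ has several integrable extensions that account for higher-order effects in optical fibers. One of them is the FL equation [1, 2], which can be written as

$$u_{tx}+\alpha\beta^2u-2i\alpha\beta u_x-\alpha u_{xx}+\sigma i\alpha\beta^2|u|^2u_x=0,\qquad \alpha,\beta>0,\quad\sigma=\pm1. \tag{1}$$

The substitution $u\to e^{2i\alpha\beta t}u(x+\alpha t,\alpha\beta^2t)$, followed by complex conjugation if $\sigma=1$, reduces (1) to

$$u_{xt}+u-i|u|^2u_x=0. \tag{2}$$

Its plane waves are

$$q\,e^{i(\kappa x+mt/\kappa)},\qquad m=1+\kappa|q|^2,\qquad q\in\mathbb C,\quad \kappa\in\mathbb R\setminus\{0\}. \tag{3}$$

Lenells and Fokas treated the FL equation by inverse scattering on the line and the half-line [2, 3]. Fokas and Himonas proved local well-posedness on the circle [4]. For decaying data, Cheng and Fan obtained global solutions under spectral assumptions [5]. Li, Cheng and Fan [6] removed these assumptions for data in the weighted space $H^3\cap H^{2,1}$. Explicit solutions are known on plane-wave backgrounds [7] and on elliptic backgrounds [8].

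The inverse scattering transformation with nonzero boundary conditions (NZBCs) was introduced by Zhao and Fan [9]. Their boundary values are the waves (3) with $\kappa=-\beta$ and $|q_\pm|^2=2/\beta$, so that $m=-1$. Assuming finitely many simple eigenvalues, they derived an RH problem, a formula for $u_x$ whose phase depends on the unknown solution, and $N$-soliton formulas. Higher-order eigenvalues were considered in [10]. Solvability of the general RH problem is not proved in [9]. We know of no well-posedness theorem for (2) on the line with a nonzero background.

In this paper we prove such a theorem for all plane-wave or periodic boundary values with $m_+m_->0$ and all $H^1$ perturbations (Theorem 4.2). The solution $u$ itself is reconstructed from a uniquely solvable linear problem. This covers the boundary conditions of [9], and every plane wave except the stationary ones with $m=0$. On the zero background it enlarges the class of data in [6] to $H^1$ and gives uniqueness in $C_tH^1$. We do not study the persistence of weights.

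The main idea is to solve the direct problem in $x$ and the inverse problem in $t$. Only one Jost solution is then needed, in a region touching $k=0$ where it has no singularities. Several ingredients come from earlier work.

- Characteristic problems for the sine-Gordon equation were studied by Kaup and Newell [11], and through the evolution of Weyl functions by Sakhnovich [12].
- Spectral analysis of the $t$-part is basic to the Fokas method [3].
- Our function $\Omega$ is an analogue of Simon's $A$-function [13].
- Avoiding the discrete spectrum by means of an entire fundamental solution, and proving solvability by a vanishing lemma, are ideas of Zhou [14]. Bilman and Miller [15] used them for the nonlinear Schrödinger equation with NZBCs.

Section 2 treats the direct problem. Section 3 solves the RH problem and derives the reconstruction formulas. Section 4 proves global well-posedness, Section 5 shows that opposite signs of $m_\pm$ are not admissible, and Section 6 gives an example.

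## 2 The direct scattering with NZBCs

### 2.1 Backgrounds

Let $U_\pm$ be smooth solutions of (2) on $\mathbb R^2$ that are periodic in $x$ up to a constant phase, and define $m_\pm$ by

$$U_\pm(x+\ell_\pm,t)=e^{i\vartheta_\pm}U_\pm(x,t),\qquad m_\pm=1+\frac1{\ell_\pm}\int_0^{\ell_\pm}\operatorname{Im}(\bar U_\pm\partial_xU_\pm)\,dx. \tag{4}$$

The conservation law $(\operatorname{Im}\bar uu_x)_t+(\operatorname{Im}\bar uu_t-\frac12|u|^4)_x=0$ shows that $m_\pm$ do not depend on $t$. For plane waves, (4) agrees with (3), and the zero solution has $m=1$. Except in Section 5 we assume

$$m_+m_->0. \tag{5}$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ for $x\le-1$ and $\chi=0$ for $x\ge1$. Put

$$U=\chi U_-+(1-\chi)U_+,\qquad m(x)=\chi m_-+(1-\chi)m_+,\qquad R=U_{xt}+U-i|U|^2U_x.$$

Then $R=0$ for $|x|\ge1$. By (5), the change of variable $y(x)=\int_0^xm$ is bi-Lipschitz.

A *solution* on a time interval $I$ means a distributional solution $u=U+w$ of (2) with $w\in C(I;H^1(\mathbb R))$. It satisfies

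$$w_{xt}=i|u|^2w_x-w+i(|u|^2-|U|^2)U_x-R, \tag{6}$$

so $w_x\in C^1(I;L^2)$. Equation (2) can also be written as

$$p_x+f=0,\qquad p=u_t-\tfrac i2|u|^2u,\qquad f=u+\tfrac i2u^2\bar u_x. \tag{7}$$

We set $P=U_t-\frac i2|U|^2U$ and $f_0=f+P_x$. Since $f_0=R$ when $w=0$, we have $f_0\in L^2$ whenever $w\in H^1$.

Finally, $iU\bar U_x=\frac i2(|U|^2)_x+\operatorname{Im}\bar UU_x$. Hence (4) gives

$$1+iU\bar U_x=m+W_x,\qquad W(0,t)=0, \tag{8}$$

where $W$ is smooth and is periodic in $x$ on each half-line $\pm x\ge1$. All derivatives of $U$ and $W$ are bounded when $t$ is bounded.

In the rest of this section, $0\le t\le T$ and $\|w(t)\|_{H^1}\le r$. Unless indicated otherwise, constants depend only on $U$, $T$ and $r$.

### 2.2 Jost solution

Equation (2) has the Lax pair [2]

$$\psi_x=\begin{pmatrix}-ik^2&ku_x\\-k\bar u_x&ik^2\end{pmatrix}\psi,\qquad 
\psi_t=\left[\Big(\frac i2|u|^2-\frac i{4k^2}\Big)\sigma_3+\frac i{2k}\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}\right]\psi, \tag{9}$$

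where $\sigma_3=\operatorname{diag}(1,-1)$. With $s=1/(2ik^2)$ and $\gamma=\psi_1/(k\psi_2)$, it becomes a pair of Riccati equations:

$$\gamma_x=\mathcal X(\gamma):=u_x-s^{-1}\big(\gamma+\tfrac i2\bar u_x\gamma^2\big), \tag{10}$$

$$\gamma_t=\mathcal T(\gamma):=s(\gamma-u)+i|u|^2\gamma-\tfrac i2\bar u\gamma^2. \tag{11}$$

The next two theorems concern a fixed time, and $u$ need not solve (2).

**Theorem 2.1.** *There is $c\ge1$ such that, for $\operatorname{Re}s\ge c$, equation (10) has exactly one solution on $\mathbb R$ with $|\gamma-u|\le1$. The function $g=\gamma-u$ is analytic in $s$, and*

$$\|g\|_{L^\infty_x}\le C(\operatorname{Re}s)^{-1/2}\le\tfrac12.$$

*The value $\gamma(x)$ depends only on the restriction of $u$ to $(-\infty,x]$ if $m>0$, and to $[x,\infty)$ if $m<0$.*

*Proof.* Put $\varepsilon=1/s$, $\delta=(\operatorname{Re}s)^{-1/2}\le1$ and $\mu=1+iu\bar u_x$. Then (10) reads

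$$sg_x=-f-\mu g-\tfrac i2\bar u_xg^2. \tag{12}$$

For $v\in Z:=L^\infty+L^2$, the only bounded solution of $sV_x+mV=v$ is

$$Kv(x)=\varepsilon\int_{-\infty}^{y(x)}e^{-\varepsilon(y(x)-y')}\,\frac vm\,dy', \tag{13}$$

where $v/m$ is regarded as a function of $y'$. Since $\operatorname{Re}\varepsilon=|\varepsilon|^2\operatorname{Re}s$ and $|\varepsilon|\le\delta^2$, Hölder's inequality gives

$$\|Kv\|_\infty\le C\delta\|v\|_2,\qquad \|\varepsilon Kv\|_\infty\le C\delta^2\|v\|_Z. \tag{14}$$

For $\rho_1\in W^{1,\infty}$, integration by parts gives

$$K(\rho_1'v)=\varepsilon\rho_1v-\varepsilon K\big(\rho_1(mv+sv_x)\big). \tag{15}$$

Let $Y$ be the space of sums $\rho=\rho_1'+\rho_2$ with $\rho_1\in W^{1,\infty}$ and $\rho_2\in L^2$, with the infimum norm. The three functions

$$f=-P_x+f_0,\qquad \mu-m=W_x+i(u\bar u_x-U\bar U_x),\qquad \bar u_x=\bar U_x+\bar w_x$$

are bounded in $Y$.

We work in the Banach algebra with norm $\|v\|_*=\|v\|_\infty+\delta\|sv_x\|_Z$. From (14), (15) and $s\partial_xK(\rho v)=\rho v-mK(\rho v)$ we obtain

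$$\|K(\rho v)\|_*\le C\delta\|\rho\|_Y\|v\|_*.$$

Therefore the right side of

$$g=-K\big(f+(\mu-m)g+\tfrac i2\bar u_xg^2\big) \tag{16}$$

maps the ball $\|g\|_*\le2$ into the ball of radius $C\delta$, with Lipschitz constant $C\delta$. For large $c$ it has a unique fixed point there. The iterates are analytic in $s$, and by (13) they have the stated one-sided dependence. The same holds for their limit.

Conversely, a solution of (12) with $|g|\le1$ satisfies (16) and $\|sg_x\|_Z\le C$. For large $c$ it lies in the ball, so it is the fixed point. ∎

The corresponding vector $\psi$ plays the role of a Jost solution. Indeed, $\psi_{2,x}=\frac\varepsilon2(\mu+i\bar u_xg)\psi_2$, and an integration by parts gives

$$\log|\psi_2|=\tfrac12y(x)\operatorname{Re}\varepsilon+O\big(|\varepsilon|^2|x|+|x|^{1/2}+1\big).$$

For large $c$, therefore, $\psi$ decays exponentially at $-\infty$ if $m>0$, and at $+\infty$ if $m<0$.

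### 2.3 Asymptotic analysis as $k\to0$

Write $\mathcal Lv(s)=\int_{\mathbb R}e^{-s\tau}v(\tau)\,d\tau$, and let $\mathcal H_c$ be the $L^2$ Hardy space of the half-plane $\operatorname{Re}s>c$. By the Paley–Wiener theorem, it consists of the functions $\mathcal Lv$ with $e^{-c\tau}v\in L^2$ and $v=0$ for $\tau<0$.

We also use the Carleson–Hunt inequality [16]:

$$\|F^\sharp\|_2\le C\|F\|_2,\qquad F^\sharp(\xi)=\sup_{y_1<y_2}\Big|\int_{y_1}^{y_2}e^{i\xi y}F(y)\,dy\Big|.$$

**Theorem 2.2.** *If $c$ is large enough, then $\|g(x,t;\cdot)\|_{\mathcal H_c}\le C$ for all $x\in\mathbb R$.*

*Proof.* Suppose that $v$ is bounded and is periodic up to a phase on each half-line $\pm x\ge1$. Then

$$v=m\,(c_-1_{x<0}+c_+1_{x>0})+\rho_1',\qquad \rho_1\in W^{1,\infty},$$

for suitable constants $c_\pm$. Since $Km=1$ and $K(m1_{y>0})=(1-e^{-\varepsilon y})1_{y>0}$, (14) and (15) show that $\|Kv\|_\infty$ is bounded uniformly in $s$. This applies to $mP$ and $WP_x$. Hence $K(mP)$ and $K(Wf)$ are uniformly bounded.

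By (12), $\|sg_x+f\|_Z\le C\|g\|_\infty$. Using (15), we find in the supremum norm

$$\begin{aligned}
K(P_x)&=\varepsilon P-\varepsilon K(mP)=O(|\varepsilon|),\\
K(W_xg)&=\varepsilon K(Wf)+O(\delta^2\|g\|_\infty)=O(|\varepsilon|+\delta^2\|g\|_\infty),\\
K(\bar U_xg^2)&=O(\delta^2\|g\|_\infty).
\end{aligned}$$

Apart from $Kf_0$, the remaining terms of (16) contain a factor $g$ and an $L^2$ coefficient, so they are $O(\delta\|g\|_\infty)$. For large $c$ we conclude that

$$\|g\|_\infty\le C|\varepsilon|+2\|Kf_0\|_\infty. \tag{17}$$

In (13), write $e^{-b(y-y')}=\int_{y-y'}^\infty be^{-b\lambda}d\lambda$ with $b=\operatorname{Re}\varepsilon$. This expresses $\varepsilon^{-1}Kf_0$ as an average of Fourier integrals over intervals. Thus

$$\|Kf_0\|_\infty\le|\varepsilon|F^\sharp(\operatorname{Im}\varepsilon),\qquad F(y)=f_0/m.$$

On each of the two rays $s=c+i\eta$, $|\eta|\ge2c$, the function $\operatorname{Im}\varepsilon=-\eta/(c^2+\eta^2)$ is monotone in $\eta$. Its derivative has modulus at least $\frac35|\varepsilon|^2$. By the Carleson–Hunt inequality, the right side of (17) is bounded in $L^2(d\eta)$ on these rays. For $|\eta|\le2c$ we use $|g|\le\frac12$.

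So $g$ is a bounded analytic function whose boundary values are bounded in $L^2$, which proves the theorem. ∎

We now define the scattering data. Put $\gamma_0(s)=\gamma(x,0;s)$. By Theorem 2.2, $g(x,0;\cdot)=\mathcal L\omega$ with $\omega=0$ for $\tau<0$. Set $\Omega(\tau)=u(x,0)+\int_0^\tau\omega$ for $\tau\ge0$, and $\Omega(\tau)=0$ for $\tau<0$. Then

$$\gamma_0=s\,\mathcal L\Omega, \tag{18}$$

$$\sup_{x\in\mathbb R}\|\Omega\|_{H^1(0,T)}\le C\big(U,T,\|w(0)\|_{H^1}\big). \tag{19}$$

The function $\Omega$ depends on $x$ as a parameter and is computed from the initial value alone.

### 2.4 Time evolution

**Theorem 2.3.** *Let $u$ be a solution on $[0,T]$. Then $\gamma$ satisfies (11). For every $x$ we have $u(x,\cdot)\in H^1(0,T)$, and at each right Lebesgue point $t<T$ of $p(x,\cdot)$,*

$$\lim_{s\to+\infty}s\,g(x,t;s)=p(x,t). \tag{20}$$

*Proof.* Fix $s$ and $t_0$, and let $\tilde\gamma$ solve (11) with $\tilde\gamma(x,t_0)=\gamma(x,t_0)$. The map $t\mapsto u(t)$ is continuous into $L^\infty$, and $|g|\le\frac12$. So $\tilde\gamma$ exists and satisfies $|\tilde\gamma-u|\le1$ on a neighborhood of $t_0$ that does not depend on $x$.

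Viewing (11) as an ordinary differential equation in $H^1$ of a bounded interval shows that $\tilde\gamma\in C^1_tH^1_{\rm loc}$. If $\mathcal E$ denotes the left side of (2), expansion in powers of $\gamma$ gives

$$\mathcal T_x-\mathcal X_t+\mathcal T_\gamma\mathcal X-\mathcal X_\gamma\mathcal T=-\mathcal E+\frac i{2s}\bar{\mathcal E}\gamma^2=0.$$

Hence $d=\tilde\gamma_x-\mathcal X(\tilde\gamma)$ satisfies $d_t=\mathcal T_\gamma(\tilde\gamma)d$ and $d(t_0)=0$. Thus $d=0$, and the uniqueness in Theorem 2.1 gives $\tilde\gamma=\gamma$. This proves (11).

We may write (11) as $\gamma_t=s(\gamma-u)+\frac i2(|u|^2u-\bar ug^2)$. Multiplying by $e^{-st}$ and integrating at fixed $x$ gives

$$e^{-sT}u(T)-u(0)+s\int_0^Te^{-st}u\,dt=g(0)-e^{-sT}g(T)+\frac i2\int_0^Te^{-st}(|u|^2u-\bar ug^2)\,dt.$$

The left side is the Laplace transform of the distributional derivative of $u(x,\cdot)$, after $u$ is extended continuously by constants. The right side is square integrable on $\operatorname{Re}s=c$, by Plancherel's theorem, Minkowski's inequality and Theorem 2.2. Hence $u(x,\cdot)\in H^1(0,T)$.

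It follows that $g_t=sg-p-\frac i2\bar ug^2$, that is,

$$g(t)=e^{-s(T-t)}g(T)+\int_t^Te^{-s(t'-t)}\big(p+\tfrac i2\bar ug^2\big)\,dt'.$$

Since $g^2=O(1/s)$ for real $s$, (20) follows. ∎

### 2.5 Symmetry and scattering relation

Let $u$ be a solution and fix $x$. For $\varphi=(\psi_1/k,\psi_2)$, the $t$-part of (9) is

$$\varphi_{1,t}=\tfrac12(s+i|u|^2)\varphi_1-su\varphi_2,\qquad \varphi_{2,t}=\tfrac i2\bar u\varphi_1-\tfrac12(s+i|u|^2)\varphi_2. \tag{21}$$

Put $F^*(s)=\overline{F(-\bar s)}$. If $\varphi$ solves (21), so does $(-2is\varphi_2^*,\varphi_1^*)$. Let $e^{st/2}(A,B)$ be the solution with initial value $(1,0)$. It is entire in $s$. By the symmetry, $e^{-st/2}(-2isB^*,A^*)$ is the solution with initial value $(0,1)$.

Define also

$$n_2=\exp\Big(\frac i2\int_0^t\bar ug\,dt'\Big),\qquad n_1=\gamma n_2.$$

**Theorem 2.4.** *The functions $A-1$ and $B$ belong to $\mathcal L\,L^2(0,t)$, and*

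$$n_1=-2isB^*+\gamma_0e^{st}A,\qquad n_2=A^*+\gamma_0e^{st}B, \tag{22}$$

$$n_1/s\in\mathcal H_c,\qquad n_2-1\in\mathcal H_c. \tag{23}$$

*Proof.* We use the usual passage from Kaup–Newell to Zakharov–Shabat form (compare [6]). With $\tilde A=A-uB$, (21) becomes

$$\tilde A(t)=1-\int_0^tpB\,dt',\qquad B(t)=\frac i2\int_0^te^{-s(t-t')}\bar u\tilde A\,dt'.$$

Give $\mathcal L\,L^2(0,t)$ the norm of $L^2(0,t)$. Multiplication by $e^{-s(t-t')}$ maps $\mathcal L\,L^2(0,t')$ isometrically into this space, and $\int_0^te^{-s(t-t')}\bar u\,dt'$ belongs to it. Since $p$ and $u$ are integrable, the Volterra series for $(\tilde A-1,B)$ converges there. This proves the first assertion.

By (11), $e^{-st/2}(n_1,n_2)$ solves (21) with initial value $(\gamma_0,1)$, which gives (22). Finally, $n_1$ is bounded and $|n_2-1|\le C\int_0^t|g|\,dt'$. So (23) follows from Theorem 2.2. ∎

## 3 The inverse scattering with NZBCs

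### 3.1 Generalized Riemann–Hilbert problem

Theorem 2.4 leads to the following problem, in which $x$ and $t>0$ are parameters.

**RH problem.** Find a matrix $M(s)$, analytic off the lines $\operatorname{Re}s=\pm c$, with these properties.

- In the strip $|\operatorname{Re}s|<c$, it equals $M_0=\begin{pmatrix}A&-2isB^*\\B&A^*\end{pmatrix}$, where $A-1,\,B\in\mathcal L\,L^2(0,t)$.
- Its jumps are given by
$$M=M_0\begin{pmatrix}1&\gamma_0e^{st}\\0&1\end{pmatrix}\ \ (\operatorname{Re}s>c),\qquad M=M_0\begin{pmatrix}1&0\\ \frac i{2s}\gamma_0^*e^{-st}&1\end{pmatrix}\ \ (\operatorname{Re}s<-c). \tag{24}$$
- In $\operatorname{Re}s>c$, its second column $(n_1,n_2)$ satisfies (23).

Write $A=1+\mathcal La$ and $B=\frac i2\mathcal L\bar h$, with $a,h\in L^2(0,t)$ extended by zero. By (18) and (22),

$$n_1/s=\mathcal L\big[-h(-\tau)+\Omega(t+\tau)+(\Omega*a)(t+\tau)\big], \tag{25}$$

$$n_2-1=\mathcal L\big[\bar a(-\tau)+\tfrac i2(\Omega*\bar h)'(t+\tau)\big]. \tag{26}$$

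Condition (23) says that both brackets vanish for $\tau<0$. Introduce the Hankel operator

$$(\mathsf Hv)(\tau)=\int_0^{t-\tau}\Omega(t-\tau-\lambda)v(\lambda)\,d\lambda$$

on $L^2(0,t)$. Its adjoint $\mathsf H^\dagger$ is obtained by conjugating $\Omega$. The RH problem is therefore equivalent to the Marchenko system

$$h=\Omega(t-\cdot)+\mathsf Ha,\qquad a=-\tfrac i2\partial_\tau\mathsf H^\dagger h. \tag{27}$$

This system involves $\Omega$ only on $[0,t]$, and it does not involve $c$.

### 3.2 Solvability

**Theorem 3.1.** *Let $\Omega$ be any function with $\|\Omega\|_{H^1(0,T)}\le N$, and let $0<t\le T$. Then (27) has a unique solution in $L^2(0,t)^2$, and $\|a\|_2+\|h\|_2\le C(T,N)$.*

*Proof.* The operator $\mathsf H$ is Hilbert–Schmidt. The formula

$$\partial_\tau\mathsf H^\dagger h=-\bar\Omega(0)h(t-\tau)-\int_0^{t-\tau}\bar\Omega'(t-\tau-\lambda)h(\lambda)\,d\lambda$$

shows that $\|\partial_\tau\mathsf H^\dagger\|\le C(T,N)$. Thus (27) reduces to $\mathsf Sh=\Omega(t-\cdot)$, where $\mathsf S=I+\frac i2\mathsf H\partial_\tau\mathsf H^\dagger$ is the identity plus a compact operator.

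*Injectivity.* Suppose $\mathsf Sh=0$, and put $a=-\frac i2\partial_\tau\mathsf H^\dagger h$. Extend $\Omega$ to an element of $H^1(0,\infty)$ and take any $c>0$. Set $\gamma_0=s\mathcal L\Omega$, $A=\mathcal La$ and $B=\frac i2\mathcal L\bar h$, and define $n_1,n_2$ by (22). The homogeneous forms of (25) and (26) show that $n_1/s$ and $n_2$ belong to $\mathcal H_c$.

Consider the entire function

$$E=AA^*+2isBB^*.$$

It satisfies $E^*=E$, and $E=An_2-Bn_1$ for $\operatorname{Re}s>c$. By the Riemann–Lebesgue lemma, $A$, $B$, $n_1/s$ and $n_2$ tend to zero as $|s|\to\infty$ in $\operatorname{Re}s\ge c+1$. The same holds for $A,B,A^*,B^*$ in $|\operatorname{Re}s|\le c+1$. Hence $E=o(|s|)$ in the whole plane, and $E$ is constant.

Elements of $\mathcal H_c$ are $o(s^{-1/2})$ as $s\to+\infty$, so the constant is zero. At $s=-i\eta$ with $\eta>0$, this gives

$$|A|^2+2\eta|B|^2=0.$$

Thus the entire function $B$ vanishes, and $h=0$. By the Fredholm alternative, $\mathsf S$ is invertible.

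*Uniform bound.* Suppose that $\|\mathsf S^{-1}\|$ is not bounded in terms of $T$ and $N$. Then there are admissible $\Omega_j,t_j$ and functions $h_j$ with $\|h_j\|_2=1$ and $\mathsf S_jh_j\to0$. Put $a_j=-\frac i2\partial_\tau\mathsf H_j^\dagger h_j$. Extend $h_j$, $a_j$ and $\mathsf H_j^\dagger h_j$ by zero to $(0,T)$. The formula for $a_j$ remains valid, because $\mathsf H_j^\dagger h_j$ vanishes at $t_j$.

Along a subsequence, $t_j\to t$, and $\Omega_j\to\Omega$ uniformly and weakly in $H^1$. We may also assume that $h_j\rightharpoonup h$ and $a_j\rightharpoonup a$ in $L^2$. Then $\mathsf H_j\to\mathsf H$ in the Hilbert–Schmidt norm on $L^2(0,T)$.

It follows that $a=-\frac i2\partial_\tau\mathsf H^\dagger h$, and that $h_j=\mathsf H_ja_j+o(1)$ converges strongly to $\mathsf Ha$. So $\|h\|_2=1$, which forces $t>0$, and $\mathsf Sh=0$. This contradicts injectivity. ∎

### 3.3 Reconstruction formula for the potential

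**Theorem 3.2.** *Let $u$ be a solution on $[0,T']$, where $T'\le T$, and let $(a,h)$ solve (27). For every $x$,*

$$u(x,t)=\lim_{s\to+\infty}M_{12}(s)=\Omega(t)+\int_0^t\Omega(t-\lambda)a(\lambda)\,d\lambda, \tag{28}$$

*and for almost every $t$,*

$$p(x,t)=\Omega'(t)+\int_0^t\Omega'(t-\lambda)\big(a(\lambda)-\tfrac i2u(x,t)\bar h(\lambda)\big)\,d\lambda. \tag{29}$$

*Consequently,*

$$\sup_{x\in\mathbb R}\Big(\|u(x,\cdot)\|_{L^\infty(0,T')}+\|u_t(x,\cdot)\|_{L^2(0,T')}\Big)\le C\big(U,T,\|w(0)\|_{H^1}\big). \tag{30}$$

*Proof.* By Theorems 2.4 and 3.1, the functions of Section 2.5 give the unique solution of (27). The value of $c$ used there depends on $\sup_t\|w(t)\|_{H^1}$, but this does not affect (27).

By (25) and (26), $n_1/s$ and $n_2-1$ are the Laplace transforms over $\tau>0$ of

$$N_1(\tau)=\Omega(t+\tau)+\int_0^t\Omega(t+\tau-\lambda)a(\lambda)\,d\lambda,\qquad N_2(\tau)=\frac i2\int_0^t\Omega'(t+\tau-\lambda)\bar h(\lambda)\,d\lambda.$$

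Thus $n_1=N_1(0)+\mathcal LN_1'$. As $s\to+\infty$, Theorem 2.1 gives $n_2\to1$ and $n_1\to u$. This proves (28).

Subtracting $un_2$, we obtain $gn_2=\mathcal L(N_1'-uN_2)$. The function $N_1'-uN_2$ is the sum of $\Omega'(t+\tau)$ and a continuous function of $\tau$, whose value at $\tau=0$ is the integral in (29). Multiply by $s$ and let $s\to+\infty$. By (20), this gives (29) at all common Lebesgue points of $p$ and $\Omega'$.

Finally, (19) and Theorem 3.1 bound $\|a\|_2$ and $\|h\|_2$ uniformly in $x$ and $t$, in terms of the initial value. By the Cauchy–Schwarz inequality, $|u|\le C$ and $|p-\Omega'|\le C$. This proves (30). ∎

## 4 Global well-posedness

We first need a linear estimate. The bound for $F_1$ below is a dual local smoothing estimate of the type in [17].

**Lemma 4.1.** *Let $v_0\in H^1$, $G\in C([0,T];H^1)$, $F_1\in C([0,T];L^2)\cap L^1_xL^2_t$ and $F_2\in H^1(0,T;L^2)$. The problem*

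$$v_{xt}+mv=G_x+F_1+F_2,\qquad v(0)=v_0,$$

*has a unique solution in $C([0,T];H^1)$. With $C$ depending only on $m$,*

$$\|v\|_{L^\infty_tL^2_x}\le C\big(\|v_0\|_2+\|G\|_{L^1_tL^2_x}+\|F_1\|_{L^1_xL^2_t}+\|F_2(0)\|_2+\|\partial_tF_2\|_{L^1_tL^2_x}\big). \tag{31}$$

*Proof.* Passing to the variable $y$ and dividing by $m$ reduces the problem to $m=1$. The Fourier transform then determines $v$ uniquely:

$$\hat v(t)=e^{it/\xi}\hat v_0+\int_0^te^{i(t-\tau)/\xi}\Big(\hat G-\frac i\xi(\hat F_1+\hat F_2)\Big)d\tau.$$

The terms with $v_0$ and $G$ are estimated directly. For $F_2$ we integrate by parts, using $-\frac i\xi e^{i(t-\tau)/\xi}=\partial_\tau e^{i(t-\tau)/\xi}$. For $F_1$, Minkowski's inequality, the substitution $\eta=1/\xi$ and Plancherel's theorem give

$$\Big\|\frac1\xi\int_0^te^{-i\tau/\xi}\hat F_1\,d\tau\Big\|_{L^2_\xi}\le\frac1{\sqrt{2\pi}}\int_{\mathbb R}\Big\|\int_0^te^{-i\tau\eta}F_1(x,\tau)\,d\tau\Big\|_{L^2_\eta}dx\le\|F_1\|_{L^1_xL^2_t}.$$

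The same estimates on subintervals give $v\in C_tL^2$. The equation then gives $v_x\in C^1_tL^2$. ∎

We can now prove the main result.

**Theorem 4.2.** *Let $U_\pm$ satisfy (4) with $m_+m_->0$. For every $w_0\in H^1(\mathbb R)$, equation (2) has a unique solution*

$$u\in U+C(\mathbb R;H^1(\mathbb R)),\qquad u(\cdot,0)=U(\cdot,0)+w_0.$$

*It has the following properties.*

1. *For every $T$, the map $w_0\mapsto u-U$ is Lipschitz from bounded subsets of $H^1$ to $C([-T,T];H^1)$.*
2. *For $t>0$, the RH problem is uniquely solvable and $u$ is given by (28).*
3. *For $t>0$, the value $u(x,t)$ depends only on the data in $(-\infty,x]$ if $m_\pm>0$, and only on the data in $[x,\infty)$ if $m_\pm<0$.*
4. *If $w_0\in H^n$ for an integer $n\ge1$, then $u-U\in C(\mathbb R;H^n)$.*

*Proof.* The symmetry $u(x,t)\mapsto\bar u(-x,-t)$ preserves (2) and exchanges $m_+$ with $m_-$. It therefore suffices to consider $t\ge0$.

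*Local theory.* By (7) and (8), the equation for $w$ is

$$w_{xt}+mw=G_x+F_1+F_2, \tag{32}$$

where

$$\begin{aligned}
G&=\tfrac i2\big(|u|^2u-|U|^2U-\bar Uw^2\big)-Ww,\\
F_1&=i\bar Uww_x-\tfrac i2(2U+w)w\bar w_x,\\
F_2&=Ww_x-\tfrac i2U^2\bar w_x-R.
\end{aligned}$$

For $T\le1$, consider the functions $w\in C([0,T];H^1)$ with $w(0)=w_0$ and $w_x\in C^1([0,T];L^2)$. We use the norm

$$\|w\|_X=\|w\|_{L^\infty_tH^1_x}+T^{1/2}\|w_{xt}\|_{L^\infty_tL^2_x}.$$

Integration in $t$ gives

$$\|w_x\|_{L^2_xL^\infty_t}\le\|w_x(0)\|_2+\|w_{xt}\|_{L^1_tL^2_x}\le\|w\|_X. \tag{33}$$

On the ball $\|w\|_X\le r$ we therefore have

$$\|F_1\|_{L^1_xL^2_t}\le C_r\|w\|_{L^2_{x,t}}\|w_x\|_{L^2_xL^\infty_t}\le C_rT^{1/2},$$

$$\|G\|_{L^1_tL^2_x}+\|\partial_tF_2\|_{L^1_tL^2_x}\le C_rT^{1/2},\qquad \|G_x+F_1+F_2\|_{L^\infty_tL^2_x}\le C_r.$$

Let $\Phi(w)$ be the solution given by Lemma 4.1, with initial value $w_0$. We estimate its $L^2$ norm by (31), and its derivatives by the linear equation. Applying the same estimates to differences, we obtain

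$$\|\Phi(w)\|_X\le C(1+\|w_0\|_{H^1})+C_rT^{1/2},$$

$$\|\Phi(w)-\Phi(\tilde w)\|_X\le C\|w_0-\tilde w_0\|_{H^1}+C_rT^{1/2}\|w-\tilde w\|_X.$$

Choose $r=2C(1+\|w_0\|_{H^1})$ and then $T$ small. The contraction principle gives a local solution with Lipschitz dependence on $w_0$.

By (6), every solution in $C_tH^1$ has an $X$ norm that stays bounded as $T\to0$. So the difference estimate also gives uniqueness in $C_tH^1$. The argument can be started at any time in a bounded interval, with a time step that depends only on that interval, on $U$ and on the $H^1$ norm.

*Global bound.* Let a solution exist on $[0,T']$, where $T'\le T$ and $T$ is now arbitrary. In this step, constants depend only on $U$, $T$ and $\|w_0\|_{H^1}$. By (30),

$$\|w\|_{L^\infty_{x,t}}+\|w_t\|_{L^\infty_xL^2_t}\le C.$$

Put $z(t)=1+\|w(t)\|_{H^1}$ and $\Lambda(t)=z(0)+\int_0^tz$. By (6) and the formula for $G$,

$$\|w_{xt}(t)\|_2+\|G(t)\|_2\le Cz(t).$$

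On $[0,t]$, the first inequality of (33) gives $\|w_x\|_{L^2_xL^\infty_t}\le C\Lambda(t)$. Moreover,

$$|\partial_t(F_1+F_2)|\le C\big(|w_{xt}|+|w_x|+|w_t||w_x|\big)+|R_t|,$$

$$\|w_tw_x\|_{L^2_{x,t}}\le\|w_t\|_{L^\infty_xL^2_t}\|w_x\|_{L^2_xL^\infty_t}\le C\Lambda(t).$$

Apply (31) on $[0,t]$, this time with the whole sum $F_1+F_2$ in the role of $F_2$. It gives $\|w(t)\|_2\le C\Lambda(t)$. Hence $z\le C\Lambda$, and Gronwall's inequality bounds $z$ independently of $T'$.

The solution is therefore global, and iterating the local estimate gives property 1. Properties 2 and 3 follow from Theorems 2.1, 3.1 and 3.2.

For property 4, solve (6) as a linear equation in $t$ for $w_x$, with integrating factor $\exp(-i\int_0^t|u|^2dt')$. If $w\in C_tH^j$ with $j\ge1$ and $w_0\in H^{j+1}$, this gives $w_x\in C_tH^j$. Induction completes the proof. ∎

Taking $U_\pm=0$ gives global well-posedness of (2) in $H^1(\mathbb R)$. Taking $U_\pm=q_\pm e^{-i\beta x+it/\beta}$ with $|q_\pm|^2=2/\beta$ gives the boundary conditions of [9]. By property 3, disturbances travel in opposite directions in these two cases.

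## 5 The sign condition

**Theorem 5.1.** *Suppose that $m_->0>m_+$. If $w_0\in C_c^\infty(\mathbb R)$ and $\int_{\mathbb R}f_0(x,0)\,dx\ne0$, then there is no solution on any interval $[0,T]$ with $T>0$. Such $w_0$ are dense in $H^1$. If $m_-<0<m_+$, a dense set of data has no solution on any interval $[-T,0]$.*

*Proof.* Assume that a solution exists. On $x\le0$, replace $m(x)$ by the constant $m_-$ and define $W$ by (8). The operator $K$ then integrates from $-\infty$, so the proofs of Theorem 2.1 and of (11) apply on this half-line. They give a function $\gamma_-=u+g_-$. In the same way, the constant $m_+$ gives $\gamma_+=u+g_+$ on $x\ge0$.

At $x=0$, both functions are bounded solutions of (11). Their difference $D$ satisfies $D_t=(s+O(1))D$ and $|D(T)|\le1$. Hence, as $s\to+\infty$,

$$g_-(0,0;s)-g_+(0,0;s)=O(e^{-sT}). \tag{34}$$

Choose $L>1$ with $\operatorname{supp}w_0\subset(-L,L)$. At $t=0$ and for $\pm x\ge L$, uniqueness shows that $g_\pm$ are the functions belonging to the exact solutions $U_\pm$. So (20) gives $sg_\pm(\pm L,0;s)\to P(\pm L,0)$. By (12), $s\partial_xg_\pm\to-f$ in $L^1_{\rm loc}$. Therefore

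$$s(g_--g_+)(0,0;s)\to P(-L,0)-P(L,0)-\int_{-L}^Lf\,dx=-\int_{\mathbb R}f_0\,dx\ne0.$$

This contradicts (34).

For density, take $\phi=\rho e^{ix}$ with a nonzero smooth $\rho\ge0$ supported in $[0,1]$. For the data $w_0+\lambda\phi$ with real $\lambda$, the integral of $f_0$ is a cubic polynomial in $\lambda$. Its leading coefficient is

$$\frac i2\int\phi^2\bar\phi_x\,dx=\frac23\int\rho^3e^{ix}dx\ne0.$$

So the integral vanishes for at most three values of $\lambda$. The last assertion follows from the symmetry $u\mapsto\bar u(-x,-t)$. ∎

We leave the case $m_+m_-=0$ open. There is already an obstruction at the linear level. For a plane wave with $m=0$, putting $u=U(1+v)$ and linearizing gives

$$v_{xt}+i\kappa v_t-i|q|^2v_x-(v+\bar v)=0.$$

The modes of wave number $\xi$ behave like $e^{\nu t}$ with $\nu^2=(\kappa^2-\xi^2)^{-1}-|q|^4$. The growth rate is unbounded as $|\xi|\uparrow|\kappa|$.

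## 6 An example

For the plane wave (3), we have $\gamma=\Gamma(s)e^{i(\kappa x+mt/\kappa)}$. By (10), $\Gamma$ is the root of

$$\tfrac12\kappa\bar q\,\Gamma^2+(1+\zeta)\Gamma-\zeta q=0,\qquad \zeta=i\kappa s,$$

that tends to $q$ as $s\to\infty$. The discriminant is $\zeta^2+2m\zeta+1$. It is a perfect square only for $m=1$, the zero background, and $m=-1$, the background of [9]. All other amplitudes produce branch points. These lie in the strip $|\operatorname{Re}s|<c$ for large $c$, so they need no separate treatment in the RH problem.

For $m=-1$ the root is $\Gamma=q$. Thus $\Omega$ is the constant $q_0=qe^{i\kappa x}$ on $\tau\ge0$, and (27) becomes

$$h(\tau)=q_0+q_0\int_0^{t-\tau}a(\lambda)\,d\lambda,\qquad a(\tau)=\tfrac i2\bar q_0\,h(t-\tau).$$

Its solution is $h(\tau)=q_0e^{i|q|^2(t-\tau)/2}$. Formula (28) gives $u=h(0)=qe^{i\kappa x+i|q|^2t/2}$. This agrees with (3), since $m/\kappa=|q|^2/2$.
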